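\documentclass[oneside,a4paper]{amsart}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}_{\mathcal{Q}}}
\newcommand{\QE}{\mathbb{E}^2}
\newcommand{\QS}{\mathbb{S}^2}
\newcommand{\QH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\title[Invariant discrete curves in space forms]{Invariant discrete curves in space forms:\\ the full hierarchy of elastic curves}
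\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}\small
\textbf{Abstract.} A discrete curve in a 2-dimensional space form is $n$-invariant if $n$ B\"acklund transformations take it to a congruent curve. Hoffmann, Steinmeier and Szewieczek identified the cases $n=2,3$ with elastic and constrained elastic curves. We classify the invariant curves for every $n$ and for both orientations of the congruence. They are described by explicit curvature equations, by a hierarchy of energies and by the discrete mKdV flows.

Every closed equilateral $N$-gon returns to its shape after $N-2$ transformations, and this bound is sharp. We also determine what changes if the transformations must stay on one sheet of the hyperboloid: the orientation preserving case is unaffected, while the orientation reversing case has a spectral obstruction, already for elastic curves.
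\end{minipage}
\end{center}

\section{Introduction}

Smooth elastic curves solve a curvature equation, they are critical for the bending energy, and they move rigidly under the Hashimoto flow. Each of these descriptions is the beginning of an infinite sequence. Langer and Perline \cite{LP} found a hierarchy of commuting energies and flows of space curves, which also exists in space forms \cite{CKPP}. Its planar part is the modified Korteweg--de Vries (mKdV) hierarchy \cite{GP}.

\bigskip

For polygons with edges of equal length, the integrable bending energy is due to Bobenko and Suris \cite{BS}, and constrained elastic curves were obtained from a semi-discrete mKdV flow by Hoffmann and Kutz \cite{HK}. Doliwa and Santini \cite{DS} showed that motions of such polygons lead to the Ablowitz--Ladik hierarchy, whose recursion, stationary equations and conservation laws are developed in \cite{GHMT1,GHMT2}. A different, isoperimetric discretization of elastic curves was recently given in \cite{GJC}.

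A fully discrete flow arises by composing B\"acklund transformations \cite{Hof,PSW}, known in the plane as bicycle transformations \cite{TT}. Hoffmann, Sageman-Furnas and Steinmeier \cite{HSFS} called a curve \emph{$n$-invariant} if $n$ such transformations preserve its shape, and asked whether this leads to a discrete version of the Hamiltonian hierarchy. Hoffmann, Steinmeier and Szewieczek \cite{HSS} carried the definition over to 2-dimensional space forms. Their main theorem says that the $2$-invariant curves are the elastic curves and that the $3$-invariant curves are the constrained elastic curves. For larger $n$ they give a criterion in terms of quaternionic polynomials with a reality condition on the roots. We are not aware of a description by curvature or energy for any $n\geq4$.

\bigskip

In this paper we give such a description for all $n$. In Section~\ref{sec:elastic} we write down a sequence of curvature equations, whose first members are those of \cite{HSS}, and characterize their solutions by energies and flows. In Section~\ref{sec:flows} we prove that the minimal curvature equation of a curve determines exactly which numbers of B\"acklund transformations preserve its shape, for either orientation of the isometry (Theorems~\ref{thm:main} and~\ref{thm:hierarchy}). This identifies the invariant curves in 2-dimensional space forms with the stationary curves of the hierarchy. Space curves are not treated here.

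Two further results follow. Closed $N$-gons are invariant under $N-2$ transformations, and in general under no fewer (Theorem~\ref{thm:closed}). Moreover, the matrix model of \cite{HSS} allows a transformation to pass between the two sheets of the hyperboloid. We determine when this can be avoided (Theorem~\ref{thm:sheet}). It turns out that the characterization of elastic curves as $2$-invariant curves needs the second sheet.

\bigskip

Several tools come from earlier work. The recursion of Section~\ref{sec:elastic} is a real form of the Ablowitz--Ladik recursion \cite{DS,GHMT1}. The factorization of quaternionic polynomials is Izosimov's \cite{Izo}, and its use for invariant curves, together with the associated family, follows \cite{HSFS,HSS}. The principle that closed chains of Darboux transformations produce finite-gap solutions is familiar from the dressing chain \cite{VS}. The point here is to match the two hierarchies degree by degree, and to realize each solution by real transformations in the given space form. Section~\ref{sec:curves} collects the curve theory that we need.

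\section{Discrete curves in space forms}\label{sec:curves}

\subsection{The matrix model}
We use the model of \cite[Section 2]{HSS}. Let $\bm1,\bm i,\bm j,\bm k\in\mathbb C^{2\times2}$ be the quaternion units and let $i$ be the complex scalar. We write $\vec M=M-\frac12\tr M$ and denote the polarization of $\det$ by $\langle\cdot,\cdot\rangle$. For a quaternion, $\det M=|M|^2$. Put
\[
\QE=\operatorname{span}_\R\{\bm i,\bm j\},\qquad \K=\operatorname{span}_\R\{\bm1,\bm k\}.
\]
The space form $\Q$ has curvature $\varepsilon\in\{0,1,-1\}$. For $\varepsilon=0$ it is $\QE$. Its isometries are the maps $F\mapsto E^{-1}FE+E_T$ with $E_T\in\QE$, where $E\in\K$ if the orientation is preserved and $E\in\QE$ if it is reversed.

For $\varepsilon=1$ let $\iota=1$, and for $\varepsilon=-1$ let $\iota=i$. Then $\mathcal A=\K\oplus\iota\QE$ is the algebra of quaternions or split-quaternions, and
\[
\Q=\{F\in\R\bm k\oplus\iota\QE\mid\det F=1\}
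\]
is the sphere $\QS$ or the two-sheeted hyperboloid $\QH$. Its isometries are the maps $F\mapsto sE^{-1}FE$ with invertible $E\in\mathcal A$ and $s=\pm$. In all three cases we say that an isometry has \emph{matrix} $E$ and \emph{sign} $s$, where $s=+$ means orientation preserving.

The set $\C$ consists of the curves $f=(F_k)_{k\in\Z}$ with constant edge length $\ell>0$ for which any three consecutive points are distinct. On $\QS$ we require $\ell<\pi$, and on $\QH$ each curve lies on one sheet. We use the constants
\[
\begin{array}{c|cccc}
&y_\ell&\zeta&\eta^2&r\\\hline
\QE&2&\ell&\ell^2&\ell/2\\
\QS&2\cos\ell&\sin\ell&2-y_\ell&\tan(\ell/2)\\
\QH&2\cosh\ell&\sinh\ell&y_\ell-2&\tanh(\ell/2)
\end{array}
\]
Let $\phi_k\in(-\pi,\pi)$ be the turning angle at $F_k$ and put
\[
q_k:=\tan(\phi_k/2).
\]
The geodesic curvature of \cite{HSS} is $\kappa_k=2q_k/\zeta$. Every real sequence $q$ belongs to a curve, which is unique up to isometry once $\ell$ is fixed.

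\subsection{Frenet-type equations and variations}
Regard $\Q$ as a subset of $\R^3$, with $\QE$ placed at height one. Let $N_k$ be the left unit normal of the edge $F_kF_{k+1}$, and let $T_k^-,T_k^+$ be the incoming and outgoing unit tangents at $F_k$. Then $F_{k\pm1}=\frac{y_\ell}2F_k\pm\zeta T_k^\pm$, and $(T_k^+,N_k)$ is $(T_k^-,N_{k-1})$ rotated by $\phi_k$. This gives the Frenet-type equations
\begin{equation}\label{eq:frenet}
F_{k-1}+F_{k+1}-y_\ell F_k=\zeta q_k(N_{k-1}+N_k),\qquad \zeta(N_k-N_{k-1})=-q_k(F_{k+1}-F_{k-1}).
\end{equation}
It also shows that $\alpha_{k-1}T_k^-+\beta_k^-N_{k-1}=\alpha_kT_k^++\beta_k^+N_k$ holds if and only if
\begin{equation}\label{eq:vertex}
\alpha_k-\alpha_{k-1}=q_k(\beta_k^-+\beta_k^+),\qquad \beta_k^--\beta_k^+=q_k(\alpha_{k-1}+\alpha_k).
\end{equation}
A \emph{variation} of $f$ is a vector field along $f$ that preserves all edge lengths to first order. This means that its tangential components at the two ends of each edge agree. So variations correspond to solutions $(\alpha,\beta^\pm)$ of \eqref{eq:vertex}. Put $h(F)=\frac12|F|^2$ on $\QE$, where $|\cdot|$ is the norm of the plane, and $h\equiv\varepsilon$ otherwise.

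\begin{lem}\label{lem:var}
\begin{enumerate}
\item A variation changes the angles by $\zeta\dot\phi_k=\beta_{k+1}^-+\beta_{k-1}^+-\frac{y_\ell}2(\beta_k^-+\beta_k^+)$. It is an infinitesimal isometry if and only if $\dot\phi=0$.
\item A finitely supported sequence $\dot\phi$ comes from a finitely supported variation if and only if $\sum_k\dot\phi_kF_k=0$ in $\R^3$. This variation sweeps out area to the left at the rate $\sum_k\dot\phi_kh(F_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
The normal component along an edge is a Jacobi field, and its derivative is the angular velocity of the tangent. At $F_k$ this derivative is $(\beta_{k+1}^--\frac{y_\ell}2\beta_k^+)/\zeta$ on the outgoing edge and $(\frac{y_\ell}2\beta_k^--\beta_{k-1}^+)/\zeta$ on the incoming edge. This gives (1).

To change $\phi_k$, rotate the part of the curve after $F_k$ about $F_k$. The infinitesimal rotation about a point depends linearly and injectively on its position vector in $\R^3$. So these rotations cancel far out exactly when $\sum\dot\phi_kF_k=0$. For $\varepsilon\neq0$ the area formula is the Gauss--Bonnet theorem. In the plane, the arc from $F_k$ to a distant vertex $P$ sweeps out area at the rate $\frac12\dot\phi_k|P-F_k|^2$, and the terms containing $P$ cancel in the sum.
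\end{proof}

\section{Higher discrete elastic curves in space forms}\label{sec:elastic}

Fix $f\in\C$. For two sequences $g,a$ put $\RR(g,a)_k:=g_{k-1}+g_{k+1}+q_k(a_{k-1}+a_k)$. We consider the linear system
\begin{align}
a_k-a_{k-1}&=q_k(g_{k+1}-g_{k-1}),\label{eq:C1}\\
\RR(g,a)&=y\,g\label{eq:C2}
\end{align}
with a parameter $y$. The quantity $\Theta_k(g,a):=a_k^2+g_k^2+g_{k+1}^2-yg_kg_{k+1}$ satisfies
\begin{equation}\label{eq:theta}
\Theta_k-\Theta_{k-1}=(a_{k-1}+a_k)\big(a_k-a_{k-1}-q_k(g_{k+1}-g_{k-1})\big)+(g_{k+1}-g_{k-1})\big(\RR(g,a)-yg\big)_k,
\end{equation}
so it is constant for solutions.

Define polynomials $G^j,A^j$ in the curvature (the superscripts are indices) by $G^0=0$, $A^0=\frac12$ and
\begin{equation}\label{eq:recursion}
G^{j}=\RR(G^{j-1},A^{j-1}),\qquad
A^j_k=\sum_{b+d=j+1}G^b_kG^d_{k+1}-\sum_{b+d=j}\big(A^b_kA^d_k+G^b_kG^d_k+G^b_{k+1}G^d_{k+1}\big)
\end{equation}
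for $j\geq1$, with sums over $b,d\geq1$. For example, $A^1_k=q_kq_{k+1}$ and
\begin{align*}
G^1_k&=q_k,\qquad G^2_k=(1+q_k^2)(q_{k-1}+q_{k+1}),\\
G^3_k&=(1+q_k^2)\big(q_{k-2}(1+q_{k-1}^2)+q_{k+2}(1+q_{k+1}^2)+q_k(q_{k-1}+q_{k+1})^2\big)+2q_k.
\end{align*}

\begin{lem}\label{lem:series}
\begin{enumerate}
\item The series $\bg=\sum_jG^jy^{-j}$ and $\ba=\sum_jA^jy^{-j}$ solve \eqref{eq:C1}, \eqref{eq:C2}, with $\Theta=\frac14$.
\item Every solution in $\R((y^{-1}))$ whose entries have degree at most $d$ equals $\gamma\cdot(\bg,\ba)$ for a series $\gamma$ of degree at most $d$ that does not depend on $k$.
\item For $j\geq1$, $G^{j+1}_k$ is a polynomial in $q_{k-j},\dots,q_{k+j}$ that is unchanged when their order is reversed. It is affine in $q_{k+j}$, with coefficient $(1+q_k^2)\cdots(1+q_{k+j-1}^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The recursion says that \eqref{eq:C2} holds and that $\Theta_k=\frac14$. Since $\ba_{k-1}+\ba_k$ is invertible, \eqref{eq:theta} gives \eqref{eq:C1}.

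In (2), equation \eqref{eq:C2} shows that $g$ has degree at most $d-1$. By \eqref{eq:C1}, the coefficient of $y^d$ in $a_k$ is then independent of $k$. Subtract a multiple of $y^d(\bg,\ba)$ and repeat.

For (3), induction shows that $A^j_k$ depends only on $q_{k-j+1},\dots,q_{k+j}$, and on $q_{k+j}$ only through the term $q_kG^j_{k+1}$. So $G^{j+1}_k$ depends on $q_{k+j}$ only through $(1+q_k^2)G^j_{k+1}$. The recursion is symmetric under reversal of the curve.
\end{proof}

\begin{defi}\label{def:eq}
A \emph{curvature equation of level $m$} is an equation
\begin{equation}\label{eq:curv}
\sum_{j=0}^mc_jG^{j+1}_k=\delta+\delta'(-1)^k\qquad(k\in\Z)
\end{equation}
with real constants and $c_m\neq0$. We write $c(y)=\sum_jc_jy^j$. The curve is \emph{$(2m+1)$-elastic} if it satisfies an equation of level at most $m$ with $\delta'=0$. It is \emph{$2m$-elastic} if it satisfies one with $\delta=\delta'=0$.
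\end{defi}

The equation $G^2=\xi G^1+\delta$ is the curvature equation of \cite{HSS}, up to a rescaling of $\delta$. Thus $2$-elastic means elastic and $3$-elastic means constrained elastic.

If $f$ satisfies some curvature equation, it satisfies exactly one of least level $m$ with $c_m=1$, as one sees by subtracting two of them. We call it the \emph{minimal equation} of $f$.

\begin{defi}
In terms of the minimal equation, the \emph{order} of $f$ is
\[
\nu(f):=2m+1\ \text{ if }\delta'=0,\qquad\nu(f):=2m+2\ \text{ if }\delta'\neq0,
\]
and $f$ is \emph{balanced} if $\delta=0$. A curve that satisfies no curvature equation has order $\infty$ and is not balanced.
\end{defi}

\begin{ex}\label{ex:exist}
Every equation \eqref{eq:curv} with $c_m=1$ and $(\delta,\delta')\neq(0,0)$ is the minimal equation of some curve. This is clear for $m=0$. For $m\geq1$, Lemma~\ref{lem:series}(3) shows that the equation is a recurrence of order $2m$ that can be solved in both directions. The solution with $q_1=\dots=q_{2m}=0$ is not identically zero. Suppose that it satisfied an equation of lower level. Evaluating at $k=m$ and $k=m+1$ shows that the right-hand side of that equation vanishes, and the vanishing initial data then force $q\equiv0$.
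\end{ex}

\bigskip

We turn to the variational meaning of these equations. Let $\E_0$ be the signed area, with first variation as in Lemma~\ref{lem:var}(2), and put
\[
\E_1:=\sum_k\log(1+q_k^2),\qquad\E_{j+1}:=\sum_kA^j_k\quad(j\geq1).
\]
Here $\E_1$ is the bending energy of \cite{BS}. The sums are formal, but their derivatives along finitely supported variations are well defined. A curve is \emph{critical} for a functional if all these derivatives vanish. We have
\begin{equation}\label{eq:grad}
\frac{\partial\E_1}{\partial\phi_k}=G^1_k,\qquad\frac{\partial\E_{j+1}}{\partial\phi_k}=\frac j2G^{j+1}_k-2(j-1)G^{j-1}_k.
\end{equation}
The first formula is immediate, and the second is proved in the Appendix.

\begin{prop}\label{prop:variational}
For $m\geq1$ and $f\in\C$ the following are equivalent:
\begin{enumerate}
\item $f$ is $(2m+1)$-elastic;
\item $e_0h(F_k)+\sum_{j=1}^me_jG^j_k=L(F_k)$ for all $k$, for some $(e_0,\dots,e_m)\neq0$ and some linear form $L$ on $\R^3$;
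\item $f$ is critical for a non-trivial linear combination of $\E_0,\dots,\E_m$.
\end{enumerate}
The same holds for $2m$-elastic curves, with $e_0=0$ and with $\E_0$ omitted.
\end{prop}

For $m=1$, condition (2) is the description by a directrix in \cite[Section 3]{HSS}.

\begin{proof}
By \eqref{eq:grad}, the gradients of $\E_1,\dots,\E_m$ are related to $G^1,\dots,G^m$ by an invertible triangular matrix. A linear functional vanishes on the common kernel of the three functionals $\dot\phi\mapsto\sum\dot\phi_kF_k$ if and only if it is a combination of them. So (2) and (3) are equivalent by Lemma~\ref{lem:var}(2).

By \eqref{eq:frenet}, the pair $(F,-\zeta N)$ solves \eqref{eq:C1}, \eqref{eq:C2} with $y=y_\ell$. A real solution is determined by $g_0,g_1,a_0$, because $1+q_k^2\neq0$. Since $F_0,F_1,N_0$ is a basis of $\R^3$, the real solutions are exactly the pairs $(L(F),-\zeta L(N))$.

Next, take $g=h(F)$, with $a=0$ for $\varepsilon\neq0$ and $a_k=-\ell\langle F_k,N_k\rangle$ for $\varepsilon=0$. This pair satisfies \eqref{eq:C1} and $\RR(g,a)-y_\ell g=\eta^2$. In the plane this follows from \eqref{eq:frenet} and $h(F_{k\pm1})=h(F_k)+\langle F_k,F_{k\pm1}-F_k\rangle+\ell^2/2$.

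Hence the identity in (2) holds for some $L$ if and only if, for $g=\sum_{j\geq1}e_jG^j$, there is a solution $a$ of \eqref{eq:C1} with $\RR(g,a)-y_\ell g=-e_0\eta^2$. The solutions of \eqref{eq:C1} are $a=e'A^0+\sum_{j\geq1}e_jA^j$ with $e'\in\R$. The condition therefore becomes \eqref{eq:curv} with
\begin{equation}\label{eq:c}
c(y)=e'+(y-y_\ell)\sum_{j=1}^me_jy^{j-1},
\end{equation}
$\delta=-e_0\eta^2$ and $\delta'=0$. Every polynomial of degree at most $m$ has the form \eqref{eq:c}. If $c=0$, all $e_j$ vanish. If all $e_j$ vanish but $c\neq0$, then $q\equiv0$ and (2) holds with $e_1=1$ and $L=0$. This proves the equivalence of (1) and (2), also in the case $\delta=e_0=0$.
\end{proof}

Finally, for $j\geq0$ let $V^j$ be the variation with components
\[
\alpha_k=A^j_k,\qquad\beta_k^+=G^j_{k+1}-\tfrac12G^{j+1}_k,\qquad\beta_k^-=\tfrac12G^{j+1}_k-G^j_{k-1}.
\]
These satisfy \eqref{eq:vertex} by Lemma~\ref{lem:series}(1). The $V^j$ are the flows of the discrete mKdV hierarchy. In the plane, $2\ell V^0$ is the tangent flow and $\ell(2V^0+V^1)$ is the mKdV flow used in \cite{HSS}.

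\begin{prop}\label{prop:flows}
A non-trivial linear combination of $V^0,\dots,V^m$ is an infinitesimal isometry along $f$ if and only if $f$ satisfies a curvature equation of level at most $m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:var}(1), the variation $e'V^0+\sum_{j\geq1}e_jV^j$ has $2\zeta\dot\phi_k=B_{k+1}-B_{k-1}$, where $B$ is the left-hand side of \eqref{eq:curv} for the polynomial \eqref{eq:c}. So $\dot\phi=0$ if and only if $B$ is $2$-periodic.
\end{proof}

\section{Flows and invariant curves}\label{sec:flows}

\subsection{B\"acklund transformations and invariant curves}
The \emph{transport matrix} from $F$ to $F'$ is $F'-F$ in the plane. Otherwise it is $F'F^{-1}$, and we assume $F'\neq-F$. For curves $f,\tilde f\in\C$, let $u_k$, $\tilde u_k$ and $v_k$ be the transport matrices from $F_k$ to $F_{k+1}$, from $\tilde F_k$ to $\tilde F_{k+1}$ and from $F_k$ to $\tilde F_k$. The curves are related by a \emph{B\"acklund transformation} if $F_k\neq\tilde F_{k+1}$, $F_{k+1}\neq\tilde F_k$ and
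\begin{equation}\label{eq:BT}
(\bm1+\lambda v_{k+1})(\bm1+\lambda u_k)=(\bm1+\lambda\tilde u_k)(\bm1+\lambda v_k)
\end{equation}
for all $k$ and $\lambda$. By \cite[Section 4.1]{HSS}, this says that each quad is a Darboux butterfly: a reflection interchanges the ends of both diagonals. The identity $\tilde f=f$ is allowed. In $\QH$, equation \eqref{eq:BT} allows $f$ and $\tilde f$ to lie on different sheets; we return to this in Section~\ref{sec:sheet}.

In the plane, $|v_k|$ is constant and different from $\ell$, and every $v_0$ with $|v_0|\neq\ell$ determines a unique transform. The transform lies in $\C$, because a butterfly is determined by any three of its points.

\begin{defi}
Let $n\geq0$ and $s=\pm$. A curve $f\in\C$ is \emph{$(n,s)$-invariant} if there are B\"acklund transformations $f=f^{(0)},\dots,f^{(n)}$ and an isometry with sign $s$ and matrix $E$ that maps each $F_k$ to $F_k^{(n)}$, such that
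\begin{equation}\label{eq:P}
\PP_k(\lambda):=E(\bm1+\lambda v_k^{(n-1)})\cdots(\bm1+\lambda v_k^{(0)})
\end{equation}
is not scalar. It is \emph{$n$-invariant} if this holds with $s=+$ for odd $n$, or with $s=-$ for even $n$.
\end{defi}

The second notion is that of \cite{HSS}. The condition on $\PP$ is their regularity condition, which excludes trivial sequences such as going back and forth. From \eqref{eq:BT} we get
\begin{equation}\label{eq:K}
\PP_{k+1}(\bm1+\lambda u_k)=(\bm1+\lambda u_k)\PP_k.
\end{equation}
The main theorem of this section is the following.

\begin{thm}\label{thm:main}
Let $\Q$ be $\QE$, $\QS$ or $\QH$, let $f\in\C$ and let $n\geq0$.
\begin{enumerate}
\item $f$ is $(n,+)$-invariant if and only if $n\geq\nu(f)$.
\item $f$ is $(n,-)$-invariant if and only if $f$ is balanced and $n\geq\nu(f)-1$.
\end{enumerate}
\end{thm}

Combined with Section~\ref{sec:elastic}, it takes the following form.

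\begin{thm}\label{thm:hierarchy}
Let $f\in\C$ and $m\geq1$.
\begin{enumerate}
\item $f$ is $(2m+1)$-invariant if and only if it is $(2m+1)$-elastic, that is, critical for a non-trivial combination of $\E_0,\dots,\E_m$.
\item $f$ is $2m$-invariant if and only if it is balanced and $2m$-elastic, that is, balanced and critical for a non-trivial combination of $\E_1,\dots,\E_m$. The $2m$-elastic curves are exactly the curves that are $2m$-invariant or $(2m-1)$-invariant.
\item $f$ is $(2m+2,+)$-invariant if and only if it moves rigidly under a non-trivial combination of $V^0,\dots,V^m$.
\end{enumerate}
\end{thm}

For $m=1$, parts (1) and (2) recover the main theorem of \cite{HSS}. The only $2$-elastic curves that are not balanced have constant non-zero curvature, and these are counted as area-constrained there by convention.

\begin{ex}
The hierarchy is strict. By Example~\ref{ex:exist} there are unbalanced curves of order $2m+1$ and balanced curves of order $2m+2$. By Theorem~\ref{thm:main}, such a curve of order $n$ is $n$-invariant, and it is not $n'$-invariant for any $n'<n$.
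\end{ex}

We treat the plane in Section~\ref{sec:euclid} and complete the proofs in Section~\ref{sec:family}.

\subsection{Euclidean invariant curves}\label{sec:euclid}
In this subsection $\Q=\QE$ and $\ell=1$. A \emph{Killing polynomial of sign $s$} is a sequence of quaternionic polynomials $\PP_k$ that satisfies \eqref{eq:K} and
\[
\PP_k(-\lambda)=s\,\bm k\PP_k(\lambda)\bm k^{-1}.
\]
For $s=+$, the even coefficients lie in $\K$ and the odd ones in $\QE$. For $s=-$ it is the other way round. The degree, trace and determinant of $\PP_k$ do not depend on $k$.

The first lemma is the criterion of \cite[Section 4.2]{HSS}, stated for both signs.

\begin{lem}\label{lem:factor}
The curve $f$ is $(n,s)$-invariant if and only if it has a non-scalar Killing polynomial $\PP$ of sign $s$ and degree at most $n$ such that every root of $\det\PP$ has the form $it$ with $t\in\R\setminus\{0,\pm1\}$. The non-zero lengths $|v^{(j)}|$ are then the numbers $1/|t|$.
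\end{lem}

\begin{proof}
The polynomial \eqref{eq:P} has these properties. Conversely, put $E=\PP_0(0)\neq0$. Then $E^{-1}\PP_0$ has sign $+$, and we factorize it as in \cite{Izo}. If $it$ is a root of its determinant, its remainder modulo $\lambda^2+t^2$ is $C+\lambda C'$ with $C\in\K$, $C'\in\QE$ and $|C|=|t||C'|$. So the remainder is $C(\bm1+\lambda v)$ for some $v\in\QE$ with $|v|=1/|t|$. Since $\bm1+\lambda v$ also divides $\lambda^2+t^2$, it is a right factor, and the quotient again has sign $+$. Repeating this, and adding factors with $v=0$, we write $\PP_0$ in the form \eqref{eq:P}.

The vectors $v_0^{(j)}$ determine B\"acklund transformations $f^{(0)},\dots,f^{(n)}$. Let $\PP'_k$ be their product \eqref{eq:P} and put $u'_k=Eu^{(n)}_kE^{-1}$. Then $\PP'_{k+1}(\bm1+\lambda u_k)=(\bm1+\lambda u'_k)\PP'_k$. If $\PP'_k=\PP_k$, subtracting \eqref{eq:K} gives
\[
(\PP'_{k+1}-\PP_{k+1})(\bm1+\lambda u_k)=\lambda(u'_k-u_k)\PP_k.
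\]
Take determinants at $\lambda=i$. Since $\det\PP(i)\neq0$, we get $u'_k=u_k$, and hence $\PP'_{k+1}=\PP_{k+1}$. The same argument works backwards, starting from $\PP'_k(\bm1-\lambda u_k)=(\bm1-\lambda u'_k)\PP'_{k+1}$. So $u^{(n)}_k=E^{-1}u_kE$ for all $k$.
\end{proof}

Next we identify Killing polynomials with curvature equations. Put
\[
y=2\,\frac{1-\lambda^2}{1+\lambda^2},\qquad\sigma=\frac{2\lambda}{1+\lambda^2},\qquad\text{so that}\quad4\sigma^2=4-y^2.
\]
Write $(\cdot)_+$ for the polynomial part of a series in $y$. To an equation \eqref{eq:curv} of level at most $m$ we attach
\begin{gather}
g_k=(c\,\bg_k)_++\frac\delta{y-2}+\frac{\delta'(-1)^k}{y+2},\qquad a_k=(c\,\ba_k)_+,\label{eq:ga}\\
X_k=\lambda(1+\lambda^2)^m\Big(\sigma g_k\bm k+a_ku_k+\big(g_{k+1}-\tfrac y2g_k\big)\bm ku_k\Big).\label{eq:X}
\end{gather}

\begin{lem}\label{lem:bijection}
Let $m\geq0$. Formulas \eqref{eq:ga}, \eqref{eq:X} give a bijection from the curvature equations of level at most $m$ satisfied by $f$ to the non-zero trace-free Killing polynomials of sign $+$ and degree at most $2m+2$. Moreover, $X_k(0)=-\frac\delta2\bm k$, the coefficient of $\lambda^{2m+2}$ in $X_k$ is $\frac{\delta'}2(-1)^k\bm k$, and
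\begin{equation}\label{eq:detX}
\det X=\lambda^2(1+\lambda^2)^{2m}\,\Theta(g,a).
\end{equation}
\end{lem}

\begin{proof}
Consider trace-free quaternions $Z_k=g_k\bm k+\alpha_ku_k+\beta_k^+\bm ku_k$ that depend rationally on $\lambda$. Conjugation by $\bm1+\lambda u_k$ is the rotation about $u_k$ with cosine $y/2$ and sine $\sigma$. So \eqref{eq:K} holds if and only if $Z_{k+1}=g_{k+1}\bm k+\alpha_ku_k+\beta_{k+1}^-\bm ku_k$ with
\[
\sigma\beta_k^+=g_{k+1}-\tfrac y2g_k,\qquad\sigma\beta_{k+1}^-=\tfrac y2g_{k+1}-g_k.
\]
By \eqref{eq:vertex}, the two expressions for $Z_k$ agree if and only if $g$ and $a=\sigma\alpha$ satisfy \eqref{eq:C1}, \eqref{eq:C2}. Hence the trace-free rational solutions of \eqref{eq:K} are exactly the expressions \eqref{eq:X} in which $(g,a)$ solves the linear system.

The $\bm k$-component of $X_k$ is $\frac18(1+\lambda^2)^{m+1}(4-y^2)g_k$. Since $1/(1+\lambda^2)=(y+2)/4$, the solution $X$ is a polynomial of sign $+$ and degree at most $2m+2$ if and only if
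\begin{itemize}
\item $(4-y^2)g_k$ is a polynomial in $y$ of degree at most $m+1$, and
\item $a_k$ and $g_{k+1}-\frac y2g_k$ are polynomials in $y$ of degree at most $m$.
\end{itemize}
Equivalently, $a_k$ is a polynomial of degree at most $m$, and $g_k$ is a polynomial of degree less than $m$ plus $\delta/(y-2)+\delta'(-1)^k/(y+2)$ for some constants $\delta,\delta'$.

By Lemma~\ref{lem:series}(2), a solution of this shape is $\gamma\cdot(\bg,\ba)$ with $\deg\gamma\leq m$. It therefore has the form \eqref{eq:ga}, with $c=\gamma_+$. Conversely, for any $c,\delta,\delta'$ the pair \eqref{eq:ga} satisfies \eqref{eq:C1}, and taking polynomial parts in $\RR(c\bg,c\ba)=yc\bg$ gives
\[
\RR(g,a)_k-yg_k=\sum_jc_jG^{j+1}_k-\delta-\delta'(-1)^k.
\]
So \eqref{eq:C2} is equivalent to \eqref{eq:curv}. If $c=0$, this forces $\delta=\delta'=0$ and $X=0$. The data $c,\delta,\delta'$ can be read off from $(g,a)$, so the correspondence is bijective. The remaining formulas follow directly from \eqref{eq:X}.
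\end{proof}

If $\nu(f)<\infty$, let $X^f$ be the polynomial \eqref{eq:X} of the minimal equation, with $m$ equal to its level.

\begin{lem}\label{lem:minimal}
The polynomial $X^f$ has degree $\nu(f)$, and $\det X^f(i)<0$. Every trace-free Killing polynomial of sign $+$ equals $p(\lambda^2)X^f$ for a real polynomial $p$.
\end{lem}

\begin{proof}
There is no non-zero trace-free Killing polynomial of sign $+$ and degree at most $2m$. For $m\geq1$ this follows from Lemma~\ref{lem:bijection} and minimality. For $m=0$ it holds because $\bm k$ does not commute with $u_k$. So the degree of $X^f$ is $2m+1$ or $2m+2$, according to whether $\delta'$ vanishes.

We have $\Theta=\gamma^2/4$ with $\gamma=y^m+\dots$, and $(1+\lambda^2)y\to4$ as $\lambda\to i$. Thus \eqref{eq:detX} gives $\det X^f(i)=-4^{2m-1}$.

By Lemma~\ref{lem:series}(2), any other such polynomial is $p(\lambda^2)X^f$ with a rational function $p$. The reduced denominator of $p(\lambda^2)$ divides every $X_k^f$. If it were not constant, the quotient would have degree at most $2m$, which is impossible.
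\end{proof}

\subsection{Associated family and invariant curves}\label{sec:family}
Let $\varepsilon=\pm1$. For $f\in\C$, let $\hat f$ be the Euclidean curve with edge length $r$ and the same turning angles. It belongs to the associated family of \cite{HSS}. We repeat the argument given there in order to keep track of signs and sheets.

\begin{lem}\label{lem:family}
A curve $f\in\C$ is $(n,s)$-invariant if and only if $\hat f$ is $(n,s)$-invariant by a sequence with $1+\varepsilon|\hat v^{(j)}|^2\neq0$ for all $j$. In $\QH$, the curves $f^{(j)}$ and $f^{(j+1)}$ lie on the same sheet if and only if $|\hat v^{(j)}|<1$.
\end{lem}

\begin{proof}
A \emph{frame} at $F$ is an invertible $\Phi\in\mathcal A$ with $F=\Phi\bm k\Phi^{-1}$. Let $p$ be the transport matrix from $F$ to $F'$. Then $(\bm1\pm p)F=\pm F'(\bm1\pm p)$ and $\det(\bm1\pm p)=2\pm2\langle F,F'\rangle$. So $\Phi'=(\bm1+p)\Phi$ is a frame at $F'$, and $\Phi'^{-1}(\bm1-p)\Phi$ anticommutes with $\bm k$. We write it as $\iota\hat p$ with $\hat p\in\QE$. Then
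\begin{equation}\label{eq:gauge}
\bm1+\lambda p=\tfrac12\Phi'\big((1+\lambda)+(1-\lambda)\iota\hat p\big)\Phi^{-1},\qquad\varepsilon|\hat p|^2=\frac{1-\langle F,F'\rangle}{1+\langle F,F'\rangle}.
\end{equation}
Conversely, given $\Phi$ and $\hat p$ with $1+\varepsilon|\hat p|^2\neq0$, the matrix $\Phi'=2\Phi(\bm1+\iota\hat p)^{-1}$ is a frame at a point $F'\neq-F$ for which \eqref{eq:gauge} holds. Explicitly,
\[
\Phi^{-1}F'\Phi=\frac{(1-\varepsilon|\hat p|^2)\bm k+2\iota\bm k\hat p}{1+\varepsilon|\hat p|^2},
\]
and $\Phi'^{-1}F\Phi'$ is given by the same formula with $-\hat p$. This is a stereographic projection. Hence the passage from $p$ to $\hat p$ preserves turning angles and the distinctness of neighbours of a vertex. It turns the length $\ell$ into $r$, and in $\QH$ the points $F,F'$ are on the same sheet exactly when $|\hat p|<1$.

Given a sequence of B\"acklund transformations in $\Q$, equation \eqref{eq:BT} at $\lambda=1$ shows that the frames propagate consistently over all vertices. Given a Euclidean sequence as in the statement, the same follows from \eqref{eq:BT} at $\lambda=\iota$. By \eqref{eq:gauge}, equation \eqref{eq:BT} for $(u,v)$ is equivalent to \eqref{eq:BT} for $(\hat u,\hat v)$. So the two kinds of sequences correspond.

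Suppose that $F^{(n)}=sE^{-1}FE$. Then $u^{(n)}=E^{-1}uE$, so $\hat E:=\Phi_k^{-1}E\Phi^{(n)}_k$ does not depend on $k$. It satisfies $\hat E\bm k=s\bm k\hat E$ and $\hat u^{(n)}=\hat E^{-1}\hat u\hat E$. Thus $\hat E$, divided by $\iota$ if $s=-$, is the matrix of a Euclidean isometry of sign $s$ from $\hat f$ to $\hat f^{(n)}$. Conversely, for such an $\hat E$ the matrix $E:=\Phi_k\hat E(\Phi_k^{(n)})^{-1}$ is constant and gives $F^{(n)}=sE^{-1}FE$. Finally, if $\hat\PP$ is formed with $\hat E$, then \eqref{eq:gauge} gives
\[
\PP_k(\lambda)=\Big(\frac{1+\lambda}2\Big)^n\,\Phi_k\,\hat\PP_k\Big(\iota\frac{1-\lambda}{1+\lambda}\Big)\Phi_k^{-1}.
\]
So $\PP$ is scalar if and only if $\hat\PP$ is.
\end{proof}

From now on, the Killing polynomials of a curve in any space form are those of the Euclidean curve with unit edges and the same turning angles. A root $it$ in Lemma~\ref{lem:factor} then corresponds to $|\hat v|=r/|t|$. On $\QS$ there is no further condition. On $\QH$ we need $|t|\neq r$, and the transformation stays on its sheet if and only if $|t|>r$. Note that $r<1$ in this case.

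\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be $(n,s)$-invariant. By Lemmas~\ref{lem:factor} and~\ref{lem:family}, it has a Killing polynomial $\PP$ of sign $s$ and degree at most $n$ with $\PP(0)\neq0$ and $X:=\vec\PP\neq0$. Either $X$ or $\lambda X$ has sign $+$, so $\nu(f)<\infty$ by Lemma~\ref{lem:bijection}.

If $s=+$, then $X=p(\lambda^2)X^f$ by Lemma~\ref{lem:minimal}, and hence $n\geq\nu(f)$. If $s=-$, then $\lambda X=p(\lambda^2)X^f$, and hence $n\geq\nu(f)-1$. In this case $X(0)=\PP(0)\neq0$. If $X^f(0)$ were non-zero, we would get $p(0)=0$ and thus $X(0)=0$. So $X^f(0)=0$, which means that $f$ is balanced.

Conversely, let $\nu(f)<\infty$. For $s=+$ put $X=X^f$. For $s=-$ and balanced $f$ put $X=X^f/\lambda$; here $X(0)\neq0$ by Lemma~\ref{lem:minimal}. In both cases $X$ has sign $s$ and $-s\det X(i)>0$. If $X$ is constant in $\lambda$, take $\PP=X$. Otherwise, Lemma~\ref{lem:roots} in the Appendix gives a real polynomial $\tau$ such that $\PP=\tau+X$ has sign $s$, has the same degree as $X$, and has a determinant with only imaginary roots $it$. All roots have $|t|>1$, except that for $s=-$ there is one pair of non-zero roots which can be taken arbitrarily small. Lemmas~\ref{lem:factor} and~\ref{lem:family} now show that $f$ is $(n,s)$-invariant for every $n\geq\deg X$.
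\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
By Lemmas~\ref{lem:bijection} and~\ref{lem:minimal}, the equations of level at most $m$ satisfied by $f$ correspond to the non-zero polynomials $p(\lambda^2)X^f$ of degree at most $2m+2$. So such an equation exists if and only if $\nu(f)\leq2m+2$, and one with $\delta'=0$ exists if and only if $\nu(f)\leq2m+1$.

For $\delta=\delta'=0$ the polynomial must also vanish at $\lambda=0$. This is possible if and only if $f$ is balanced with $\nu(f)\leq2m+1$, or $\nu(f)\leq2m-1$. Now apply Theorem~\ref{thm:main} and Propositions~\ref{prop:variational} and~\ref{prop:flows}.
\end{proof}

\subsection{Closed curves}\label{sec:closed}
Suppose that the turning angles are $N$-periodic. For the Euclidean curve with unit edges put
\begin{equation}\label{eq:monodromy}
M_k:=E_N(\bm1+\lambda u_{k+N-1})\cdots(\bm1+\lambda u_k),\qquad E_N:=\exp\big(-\tfrac12(\phi_1+\dots+\phi_N)\bm k\big).
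\end{equation}
Since $E_Nu_{k+N}E_N^{-1}=u_k$, this is a Killing polynomial of sign $+$ and degree $N$. It is not scalar. Indeed, at $\lambda=i$ the linear factors have rank one, and the product of two consecutive factors is non-zero because $u_{k+1}\neq-u_k$. So $M_k(i)$ has rank one.

\begin{thm}\label{thm:closed}
Let $N\geq3$. Every curve $f\in\C$ with $F_{k+N}=F_k$ is $(N-2,+)$-invariant, by a sequence of closed $N$-gons. In each space form there are such curves that are not $(n,s)$-invariant for any $n<N-2$ and either sign $s$.
\end{thm}

\begin{proof}
In the plane, $E_N=\pm\bm1$ and the edges sum to zero, so $\lambda^2$ divides $\vec M$. For $\varepsilon=\pm1$, the frames of Lemma~\ref{lem:family} satisfy $\Phi_{k+N}=\Phi_k\hat E$ for a constant $\hat E\in\K$. Then $\hat u_{k+N}=\hat E^{-1}\hat u_k\hat E$, so $\hat E$ is a real multiple of $E_N$. Since $\Phi_{k+1}^{-1}\Phi_k=\frac12(\bm1+\iota\hat u_k)$, the matrix $M_k(\iota r)$ is scalar. By the symmetry of $M$, so is $M_k(-\iota r)$. In all cases
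\[
Y:=\vec M/(\lambda^2-\varepsilon r^2)
\]
is a non-zero Killing polynomial of sign $+$ and degree at most $N-2$. Thus $\nu(f)\leq N-2$, and Theorem~\ref{thm:main} applies.

The polynomial $\PP=\tau+X^f$ used in that theorem satisfies $\PP_{k+N}=E_N^{-1}\PP_kE_N$, by \eqref{eq:X}. Its determinant has simple roots, so the remainders in the proof of Lemma~\ref{lem:factor} are non-zero. The factorization is therefore determined by the order of the lengths, and $v^{(j)}_{k+N}=E_N^{-1}v_k^{(j)}E_N$. Hence all curves of the sequence close up after $N$ steps.

For sharpness, start from a small convex regular $N$-gon. The closed $N$-gons near it are not balanced, because $Y(0)\neq0$. Indeed, in the plane $Y(0)$ is a non-zero multiple of the area times $\bm k$. Otherwise it is a non-zero multiple of $\vec E_N$, which does not vanish by the Gauss--Bonnet theorem. It remains to find a nearby closed polygon with $\nu\geq N-2$, and we may assume $N\geq4$.

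As in Lemma~\ref{lem:var}, the closing condition has the linearization $\dot\phi\mapsto\sum_{k=1}^N\dot\phi_kF_k$. This map is onto $\R^3$, and its kernel consists of the sequences whose Fourier modes $0,\pm1$ vanish. By the implicit function theorem there is a smooth path $q(\theta)$ of closed $N$-gons, starting at the regular one, such that all other Fourier modes of $\dot q(0)$ are non-zero.

Suppose that $\nu\leq N-3$ along a sequence $\theta\to0$, and put $m=\lfloor N/2\rfloor-2$. For odd $N$, periodicity forces $\delta'=0$, so $\nu$ is odd. Hence $\nu\leq2m+1$ for both parities of $N$, and these polygons are $(2m+1)$-elastic. So there are unit vectors $(c_0(\theta),\dots,c_m(\theta))$ for which
\[
\sum_jc_j(\theta)\,\frac{G^{j+1}_k(q(\theta))-G^{j+1}_k(q(0))}\theta
\]
is independent of $k$. Pass to a subsequence along which $c(\theta)$ converges to some $c\neq0$. By Lemma~\ref{lem:series}(3), the linearization of $G^{j+1}$ at a constant sequence is $P_j(S+S^{-1})$, where $S$ is the shift and $P_j$ is a polynomial of degree exactly $j$. It follows that the non-zero polynomial $\sum_jc_jP_j$ vanishes at $2\cos(2\pi l/N)$ for $l=2,\dots,\lfloor N/2\rfloor$. These are $m+1$ distinct points, while the degree is at most $m$. This is a contradiction.
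\end{proof}

\subsection{Invariant curves on one sheet of the hyperboloid}\label{sec:sheet}
We now work in the connected hyperbolic plane. A curve in $\QH$ is invariant \emph{on one sheet} if all curves of the sequence can be chosen on its own sheet.

Let $f$ be balanced, with minimal equation of level $m$ and corresponding pair \eqref{eq:ga}. Put $X=X^f/\lambda$ and $\mu=-\lambda^2$. By \eqref{eq:detX},
\[
\Delta(\mu):=\det X=(1-\mu)^{2m}\,\Theta(g,a),\qquad y=2\,\frac{1+\mu}{1-\mu}.
\]
This is a polynomial of degree $\nu(f)-1$ that is explicitly computable from the curvature. By Lemma~\ref{lem:minimal}, $\Delta(1)>0$. Also $\Delta>0$ on $(-\infty,0]$, since a real zero of $X$ could be divided out. Let $\Omega:=(r^2,\infty)\setminus\{1\}$.

\begin{thm}\label{thm:sheet}
Let $f$ be a curve in $\QH$ with edge length $\ell$, and let $r=\tanh(\ell/2)$.
\begin{enumerate}
\item $f$ is $(n,+)$-invariant on one sheet if and only if $n\geq\nu(f)$.
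\item $f$ is $(n,-)$-invariant on one sheet if and only if it is balanced and there are real polynomials $p,w$ such that $D=p^2\Delta-\mu w^2$ is non-zero, has degree at most $n$ and has all its roots in $\Omega$.
\item $f$ is $(n,-)$-invariant on one sheet for some $n$ if and only if it is balanced and $\Delta>0$ on $[0,r^2]$.
\end{enumerate}
\end{thm}

\begin{proof}
For $s=+$, all roots in the proof of Theorem~\ref{thm:main} have $|t|>1>r$. This gives (1).

By Lemma~\ref{lem:minimal}, the Killing polynomials of sign $-$ of a balanced curve are $\PP=\lambda w(\mu)+p(\mu)X$. They have $\det\PP=D(\mu)$ and $\deg\PP=\deg D$. If $D(0)\neq0$, then $p\neq0$, so $\PP$ is not scalar. Thus (2) follows from Lemmas~\ref{lem:factor} and~\ref{lem:family}.

If $D$ is as in (2), then $D(0)>0$, and so $p^2\Delta\geq D>0$ on $[0,r^2]$. This is one direction of (3).

For the converse we may assume $\deg\Delta\geq1$. Choose $J=(0,\mu_1)$ with $r^2<\mu_1<1$ and $\Delta>0$ on $J$. Call a non-zero real polynomial \emph{good} if all its roots lie in $\Omega$. Call $x\in J$ \emph{reachable} if
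\[
p^2\Delta-\mu w^2=(x-\mu)D_1
\]
for some $p,w$ and some good $D_1$. By Lemma~\ref{lem:roots}, some small $x$ is reachable. We show that reachability is locally constant on $J$. Then some $x>r^2$ is reachable, and (2) applies.

Fix $x_0\in J$. Choose a polynomial $\pi$ of degree at least $\deg\Delta$ whose roots are simple, real, larger than $1$, and lie where $\Delta>0$. Put $W=\sqrt{\mu\Delta}/|\pi|$ on $J$. For distinct $x,x'$ near $x_0$ put
\[
b=\frac{x-x'}{W(x)+W(x')},\qquad P=\big(\mu-x+bW(x)\big)\,\pi.
\]
The polynomial $P^2-b^2\mu\Delta$ has degree $2\deg\pi+2$ and vanishes at $x$ and $x'$. It is negative at the roots of $\pi$. Since $b$ is small, it has two real roots close to each of them. Hence
\[
P^2-b^2\mu\Delta=(\mu-x)(\mu-x')D_2
\]
with good $D_2$. Now suppose that $x$ is reachable, and use the identity
\[
(p^2\Delta-\mu w^2)(P^2-b^2\mu\Delta)=(Pp\pm b\mu w)^2\Delta-\mu(Pw\pm bp\Delta)^2.
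\]
At $\mu=x$ both factors on the left vanish, which gives $(Pp)^2=(b\mu w)^2$ there. Choose the sign so that $Pp\pm b\mu w$ vanishes at $x$. By the identity, $Pw\pm bp\Delta$ then vanishes at $x$ as well. Dividing both polynomials by $\mu-x$ gives $\tilde p,\tilde w$ with $\tilde p^2\Delta-\mu\tilde w^2=(x'-\mu)D_1D_2$. So $x'$ is reachable.
\end{proof}

For curves of higher level we do not make the least $n$ in (2) more explicit. For elastic curves it can be computed. Let the minimal equation be $G^2=\xi G^1$. Then $g_k=q_k$ and $a_k=\frac12(y-\xi)+q_kq_{k+1}$, so
\[
\Theta=\tfrac14(y-\xi)^2+I,\qquad\Delta=\big(1+\mu-\tfrac\xi2(1-\mu)\big)^2+I(1-\mu)^2,
\]
where $I=q_k^2+q_{k+1}^2+q_k^2q_{k+1}^2-\xi q_kq_{k+1}$ is constant along the curve.

\begin{prop}\label{prop:elasticsheet}
Let $f$ be a curve in $\QH$ with minimal equation $G^2=\xi G^1$.
\begin{enumerate}
\item If $I\leq0$, then $\Delta$ has two positive roots, counted with multiplicity. If both exceed $r^2$, then $f$ is $(n,-)$-invariant on one sheet exactly for $n\geq2$. Otherwise it is so for no $n$.
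\item If $I>0$, then $f$ is $(n,-)$-invariant on one sheet if and only if
\[
nK(r^2)>K(0),\qquad\text{where}\quad K(x):=\int_x^\infty\frac{d\mu}{\sqrt{\mu\Delta(\mu)}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $I\leq0$, the quadratic $\Delta$ is a difference of squares, so its roots are real. They are positive because $\Delta>0$ on $(-\infty,0]$. Now (1) follows from Theorem~\ref{thm:sheet}, with $p=1$ and $w=0$, and from $\nu(f)=3$.

For $I>0$ the roots of $\Delta$ are not real, so $z^2=\mu\Delta(\mu)$ is an elliptic curve with connected real locus. The map $(\mu,\pm|z|)\mapsto\pm K(\mu)$ identifies its group of real points with $\R/2K(0)\Z$ and sends $O=(0,0)$ to $K(0)$. The real polynomial functions on the curve that vanish at $O$ are the functions $\mu w+pz$. Such a function has norm $-\mu D$, so its zeros are $O$ and $\deg D$ further points over the roots of $D$.

By Abel's theorem, a polynomial $D$ as in Theorem~\ref{thm:sheet}(2) therefore exists if and only if $K(0)$ is congruent to a sum of at most $n$ numbers $\pm K(\mu_j)$ with $\mu_j\in\Omega$. This implies $nK(r^2)>K(0)$. Conversely, this inequality forces $n\geq2$, and we can choose $n$ summands close to $K(0)/n$ and different from $K(1)$.
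\end{proof}

\begin{ex}
Take the elastic curve with $q_0=q_1=1$ and $\xi=2+2\cosh\ell$. Its curvature is not $2$-periodic, so the equation is minimal. The value $\mu=r^2$ corresponds to $y=2\cosh\ell$, where $\Theta=2-2\cosh\ell<0$. So this elastic curve is not $n$-invariant on one sheet for any even $n$.

Next take $\xi=2$, $q_0=0$ and $q_1=\theta\neq0$. The equation is again minimal, and $\Delta=4\mu^2+\theta^2(1-\mu)^2$. Here $K(r^2)\leq1/r$, while $K(0)\to\infty$ as $\theta\to0$. Each of these elastic curves is $n$-invariant on one sheet for large even $n$, but the least such $n$ is unbounded.
\end{ex}

\section{Appendix: Roots of polynomials and gradients of the energies}

The first statement supplies the reality condition of Lemma~\ref{lem:factor} in every degree. It extends the root lemma in the Appendix of \cite{HSS}, which treats degrees two and three by discriminants.

\begin{lem}\label{lem:roots}
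Let $X$ be a trace-free Killing polynomial of sign $s$ and degree $n\geq1$ with $-s\det X(i)>0$. If $s=-$, assume also that $X(0)\neq0$. Then there is a real polynomial $\tau$ of degree at most $n$ with $\tau(-\lambda)=s\tau(\lambda)$ such that $\det(\tau+X)$ has $2n$ simple roots $it$ with $t\in\R\setminus\{0\}$. For $s=+$ they all satisfy $|t|>1$. For $s=-$ this holds for all but one pair, which can be made arbitrarily small.
\end{lem}

\begin{proof}
The real even polynomial $B(t):=-s\det X(it)$ is positive near $t=\pm1$. If $s=-$, it is also positive at $t=0$. Let $d\in\{n-1,n\}$ satisfy $(-1)^d=s$. Choose a real polynomial $\pi$ of degree $d$ with $\pi(-t)=s\pi(t)$ and with simple real roots, whose non-zero roots satisfy $|t|>1$ and $B(t)>0$. It vanishes at $0$ exactly when $s=-$.

For $R>0$ the polynomial $\tau(\lambda)=R\,i^d\pi(-i\lambda)$ is real, and
\[
\det(\tau+X)(it)=s\big(R^2\pi(t)^2-B(t)\big).
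\]
The bracket is negative at each root of $\pi$. At any other fixed point it is positive for large $R$. So for large $R$ it has a root on either side of each root of $\pi$, as close to it as we wish. This gives $2d$ roots.

If $d=n-1$, let $C$ be the leading coefficient of $X$. The coefficient of $t^{2n}$ in $B$ is $-s(-1)^n|C|^2=|C|^2>0$. So the bracket tends to $-\infty$ at both ends of the real line, which gives two more roots, of large modulus. In both cases we have found $2n$ distinct roots of a polynomial of degree $2n$.
\end{proof}

\begin{proof}[Proof of the second formula in \eqref{eq:grad}]
Both sides are polynomials in finitely many $q_l$. So it suffices to consider $N$-periodic angles, with $N$ large and even, and to sum over one period. Normalize \eqref{eq:monodromy} to determinant one and write
\[
(1+\lambda^2)^{-N/2}M_k=\tau+g_k\bm k+\sigma^{-1}a_ku_k+\beta_k^+\bm ku_k.
\]
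Then $\tau,g_k,a_k$ are polynomials in $y$ whose coefficients depend smoothly on the angles. By the first paragraph of the proof of Lemma~\ref{lem:bijection}, the pair $(g,a)$ solves \eqref{eq:C1}, \eqref{eq:C2}. So $(g,a)=\gamma\cdot(\bg,\ba)$, where $\gamma=a_0/\ba_0$ is non-zero because $M$ is not scalar. Comparing $\Theta=\gamma^2/4$ with $\Theta=\sigma^2(1-\tau^2)$ gives
\begin{equation}\label{eq:gamma}
\gamma^2=(y^2-4)(\tau^2-1).
\end{equation}

Put $\lambda=\tan(\psi/2)$, so that $y=2\cos\psi$ and $\sigma=\sin\psi$. Conjugation by an element of $\K$ that takes $u_k$ to $\bm i$ turns the normalized $M_k$ into
\[
e^{-\phi_{k+N}\bm k/2}\,e^{\psi\bm i/2}\cdots e^{-\phi_{k+1}\bm k/2}\,e^{\psi\bm i/2}.
\]
Differentiating the trace gives $\partial_{\phi_k}\tau=\frac12g_k$ and $\partial_\psi\tau=-\frac1{2\sigma}\sum_la_l$. With $\mathbf S=\sum_{l=1}^N\ba_l$, this reads
\[
\partial_{\phi_k}\tau=\tfrac12\gamma\,\bg_k,\qquad\partial_y\tau=-\frac{\gamma\,\mathbf S}{y^2-4}.
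\]
Differentiating \eqref{eq:gamma} then yields
\[
\partial_{\phi_k}\gamma=\tfrac12(y^2-4)\,\tau\,\bg_k,\qquad\partial_y\gamma=\frac{y\gamma}{y^2-4}-\tau\,\mathbf S.
\]
In the equation $\partial_y\partial_{\phi_k}\tau=\partial_{\phi_k}\partial_y\tau$ the terms $\tau\bg_k\mathbf S$ cancel. After division by $\gamma$ we obtain
\[
\partial_{\phi_k}\mathbf S=-\tfrac12\big((y^2-4)\,\partial_y\bg_k+y\,\bg_k\big).
\]
The coefficient of $y^{-j}$ is the required formula.
\end{proof}

\end{document}
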